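\documentclass[aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Fronts of Fisher's Equation with a General Transport Memory:\\
Classification and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The rigorous theory of Fisher's equation with memory in the transport term is extended from exponential to convex memory functions, which may be singular or nonintegrable. All bounded nonnegative traveling waves are classified: there is exactly one monotone front for each speed at or above an explicit minimum, and no other nonconstant wave. The slowest front is a shock precisely when the growth rate exceeds the initial decay rate of the memory. Convexity cannot be dropped. For log-convex memory the fronts are proved to be nonlinearly stable, apart from one borderline case.
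\end{abstract}

\maketitle

\section{Introduction}

The invasion of empty territory by a population that diffuses and reproduces is modeled by Fisher's equation \cite{fisher},
\begin{equation}
\frac{\partial u}{\partial t}=D\frac{\partial^2u}{\partial x^2}+f(u),\qquad f(u)=ku(1-u),
\end{equation}
which has one monotone front for each speed $c\ge2\sqrt{kD}$. When the flux responds to the whole history of the gradient \cite{GP}, the equation becomes
\begin{equation}
\frac{\partial u}{\partial t}=\int_0^\infty\phi(r)\,\frac{\partial^2u}{\partial x^2}(x,t-r)\,dr+f(u),
\label{memory}
\end{equation}
where the diffusion constant has been absorbed in the memory function $\phi$.

Following related work by Manne, Hurd and Kenkre \cite{MHK}, Abramson, Bishop and Kenkre (ABK) \cite{ABK} studied Eq.~(\ref{memory}) for $\phi=v^2e^{-\alpha t}$. This choice reduces it to a telegrapher's equation with nonlinear damping. From the character of the equilibria in the phase plane they obtained the minimum speed $2v\sqrt{\alpha k}/(\alpha+k)$, found no oscillating fronts, and predicted for $\alpha<k$ ``inverse'' fronts in which $u=0$ invades $u=1$. They left stability open. The same telegrapher's equation is treated in Refs.~\cite{hadeler,fedotov,GK}, and the closest rigorous results are those of Bouin, Calvez and Nadin (BCN) \cite{BCN}. BCN showed that the above minimum speed is correct for $\alpha>k$, that it must be replaced by $v$ for $\alpha\le k$, and that the slowest front is discontinuous for $\alpha<k$. They proved linear stability of the slowest front, and its nonlinear stability for $\alpha>k$.

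All of this rests on the reduction to a differential equation, which is lost for a general memory. For general $\phi$, M\'endez, Fedotov and Horsthemke \cite{MFH} computed the speed from the leading edge and found it to be bounded in terms of $\phi(0)$. The linear speed in Eq.~(\ref{cstar}) below is of this kind and is not claimed as new. A leading-edge calculation, however, does not tell whether the nonlinear equation has a front of that speed, how many it has, or whether they are stable. We know of no earlier proofs on these questions for general $\phi$.

Two observations allow us to answer them. First, when $\phi$ is convex, the traveling wave equation is a Fisher equation for a jump process whose jump intensity is proportional to $\phi''$. Methods for nonlocal equations \cite{DK,CDM} and branching L\'evy processes \cite{levy} then become available; we borrow in particular the iteration and Laplace transform arguments of Diekmann and Kaper \cite{DK}. We give full proofs because our process has no Brownian part, may have heavy tails, and degenerates at $c=v$. Second, when $\phi$ is log-convex, the time-dependent equation obeys a sharp energy inequality in the exponentially weighted norms customary for fronts \cite{weights,BCN}. This takes the place of a comparison principle.

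Section~\ref{nonlinear} classifies the waves. Section~\ref{nonconvex} shows that convexity is necessary. Stability is proved in Section~\ref{stability}, and Section~\ref{conclusions} says what remains open.

\section{Nonlinear analysis}
\label{nonlinear}

Throughout, $f$ is any $C^3$ function with $f''<0$ and $f(0)=f(1)=0$, and $k=f'(0)$. The letter $C$ denotes constants that may change from line to line. In this section we assume
\begin{equation}
\phi\in C^2(0,\infty),\quad \chi\equiv\phi''\ge0,\quad \int_0^1\phi\,dt<\infty,\quad \phi(\infty)=0,\quad \liminf_{t\to0}\chi(t)>0.
\label{H}
\end{equation}
The ballistic speed $v$ and the initial decay rate $\alpha$ are defined by
\begin{equation}
v^2=\phi(0^+)=\int_0^\infty r\chi\,dr,\qquad
\alpha=-\frac{\phi'(0^+)}{\phi(0^+)}=\frac1{v^2}\int_0^\infty\chi\,dr .
\end{equation}
Either may be infinite, and we set $\alpha=\infty$ if $v=\infty$.

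Let $u=U(z)$ with $z=x-ct$ and $c>0$. We follow the wave in time at a fixed point by writing $W(\tau)=U(-c\tau)$. Equation~(\ref{memory}) becomes
\begin{equation}
AW+f(W)=0,\qquad AW=\frac1{c^2}\int_0^\infty\phi(r)W''(\tau-r)\,dr-W'(\tau).
\label{wave}
\end{equation}
A \emph{wave} is a bounded measurable $W\ge0$ such that $\int[WA^*\eta+f(W)\eta]\,d\tau=0$ for all $\eta\in C_c^\infty$, where $A^*$ is the formal adjoint of $A$. No continuity, monotonicity or limits are assumed. A \emph{front} is a wave with $W(-\infty)=0$ and $W(\infty)=1$, so that $u=1$ invades $u=0$.

By (\ref{H}), $\phi(r)=\int_r^\infty(\rho-r)\chi(\rho)\,d\rho$ and $\int\min(r,r^2)\chi\,dr<\infty$. Taylor's formula therefore gives
\begin{equation}
AW=\frac1{c^2}\int_0^\infty\big[W(\tau-r)-W(\tau)+rW'(\tau)\big]\chi(r)\,dr-W'(\tau).
\label{generator}
\end{equation}
With $\hat\phi$ the Laplace transform of $\phi$, we have $Ae^{s\tau}=\Psi(s)e^{s\tau}$, where
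\begin{equation}
\Psi(s)=\frac{s^2\hat\phi(s)}{c^2}-s=\frac1{c^2}\int_0^\infty(e^{-sr}-1+sr)\chi(r)\,dr-s .
\label{psi}
\end{equation}
On $s\ge0$ the function $\Psi$ is strictly convex, with $\Psi(0)=0$. As $s\to\infty$ it tends to $+\infty$ if $c<v$, decreases to $-\alpha$ if $c=v$, and decreases to $-\infty$ if $c>v$.

The characteristic equation $\Psi(s)=-k$ says that $s>k$ and $c=c(s)$, where
\begin{equation}
c(s)^2=\frac{s^2\hat\phi(s)}{s-k}.\qquad\text{We put}\quad c_*=\inf_{s>k}c(s).
\label{cstar}
\end{equation}
Since $c(k^+)=\infty$ and $c(\infty)=v$, we have $0<c_*\le v$. The behavior of $\Psi$ at $c=v$ shows that $c_*<v$ exactly when $\alpha>k$, and the infimum is then attained. We write $s_1$ for the smallest positive root of $\Psi(s)=-k$, when there is one.

\medskip
\noindent\textbf{Theorem 1.} \emph{Assume (\ref{H}). For $0<c<c_*$ the only waves are $0$ and $1$. For each $c\ge c_*$ there is exactly one other wave up to translation, and it is a monotone front.}

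\emph{Unless $c=v$ and $\alpha\le k$, this front is positive and Lipschitz, with $0\le W'\le s_1W$. If $c=v$ and $\alpha\le k$, it vanishes on a half-line and is continuous elsewhere. At the edge it has height $u_*$, the largest root of $f(u)=\alpha u$, which is positive exactly when $\alpha<k$.}
\medskip

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|l|}
\hline
Case No. & $\alpha,k$ & $c$ & Nonconstant waves\\
\hline\hline
(1) & $\alpha>k$ & $c<c_*$ & none\\
(2) & $\alpha>k$ & $c\ge c_*$ & one positive continuous front\\
\hline
(3) & $\alpha\le k$ & $c<v$ & none\\
(4) & $\alpha=k$ & $c=v$ & one continuous front with a sharp edge\\
(5) & $\alpha<k$ & $c=v$ & one front with a shock of height $u_*$\\
(6) & $\alpha\le k$ & $c>v$ & one positive continuous front\\
\hline
\end{tabular}
\caption{The bounded nonnegative waves of Eq.~(\ref{memory}), up to translation. In cases (3)--(6), $c_*=v$.}
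\label{table}
\end{table}

The possibilities are listed in Table~\ref{table}. There are no pulses, periodic trains or oscillating fronts. Nor do the inverse fronts of ABK occur as nonnegative solutions.

For exponential memory, $c_*$ and $u_*$ agree with BCN. For $\phi=v^2(1+t/T)^{-p}$ with any $p>0$ and logistic growth, the slowest front is a shock exactly when $kT>p$, and its height is $1-p/(kT)$. For $\phi=Dt^{\beta-1}/\Gamma(\beta)$ with $0<\beta<1$ there is never a shock, and
\begin{equation}
c_*^2=Dk^{1-\beta}\,\frac{(2-\beta)^{2-\beta}}{(1-\beta)^{1-\beta}} .
\end{equation}

The proof starts from an integral form of Eq.~(\ref{wave}). The operator (\ref{generator}) generates a L\'evy process $X_t$ that jumps only downward, with intensity $\chi/c^2$. Its mean is $-t$, and $\E e^{sX_t}=e^{t\Psi(s)}$ for $\Re s\ge0$ \cite{bertoin}. Let $Y$ be its value at an independent exponential time of mean $1/q$. Then $\E|Y|<\infty$, $\E Y=-1/q$, and
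\begin{equation}
\E e^{sY}=\frac{q}{q-\Psi(s)}\qquad\text{if }\Re s\ge0,\ \Psi(\Re s)<q .
\label{mgf}
\end{equation}
For real $s>0$ with $\Psi(s)\ge q$ the expectation is infinite. Define $\K W(\tau)=\E W(\tau+Y)$ and $g(u)=u+f(u)/q$. Then Eq.~(\ref{wave}) is equivalent to
\begin{equation}
W=\K g(W).
\label{fixed}
\end{equation}
Indeed, by (\ref{generator}) the weak formulation extends to all integrable $\eta$ with two integrable derivatives. On such functions (\ref{mgf}) and the Fourier transform give $(q-A^*)\K^*=\K^*(q-A^*)=q$.

The law of $Y$ has a density unless $c=v$ and $\alpha<\infty$. To see this, note that jump sizes have a density, so only the event of no jump can contribute a singular part. That event has probability zero if $\alpha=\infty$. Otherwise $Y$ equals, on that event, the exponential time multiplied by $v^2/c^2-1$. In the exceptional case $Y$ thus has an atom of mass $q/(q+\alpha)$ at zero, and Eq.~(\ref{wave}) reads
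\begin{equation}
h(W)=P*W,\qquad h(u)=u-\frac{f(u)}{\alpha},\qquad P=\frac{\chi}{\alpha v^2}.
\label{sonic}
\end{equation}
Here $P$ is a probability density and $P*W(\tau)=\int_0^\infty P(r)W(\tau-r)\,dr$.

Let $M$ be the essential supremum of a wave, and take $q$ so large that $g$ increases on $[0,M]$. Equation~(\ref{fixed}) gives $M\le g(M)$, so $M\le1$. From now on we fix $q>\max_{[0,1]}|f'|$ and put $m=1+k/q$. On $[0,1]$ the function $g$ is increasing, and $u\le g(u)\le\min(1,mu)$. Integrating (\ref{fixed}) over $(a,b)$ gives
\begin{equation}
\frac1q\int_a^b\K f(W)\,d\tau=\E\left[\int_a^{a+Y}W\,d\tau-\int_b^{b+Y}W\,d\tau\right].
\label{balance}
\end{equation}
The right side is at most $2\E|Y|$, so $f(W)$ is integrable for every wave. We now separate the two kinds of speeds.

\subsection{$c\ne v$, or $c=v$ with $\alpha>k$}

\emph{Limits.} Here every wave is uniformly continuous. This follows from (\ref{fixed}) when $Y$ has a density, and otherwise from (\ref{sonic}), since $h'\ge1-k/\alpha>0$. Hence $f(W)\to0$ at both ends, and $W(\pm\infty)$ exist and belong to $\{0,1\}$. Letting $a\to-\infty$ and $b\to\infty$ in (\ref{balance}), we find
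\begin{equation}
W(\infty)-W(-\infty)=\int f(W)\,d\tau\ge0 .
\end{equation}
If the integral vanishes, $W$ is constant. Every nonconstant wave is therefore a front.

\emph{The leading edge.} Let $W$ be a front. Choose $\tau_0$ so that $f(W)\ge kW/2$ for $\tau<\tau_0$. In particular, $W$ is integrable there. Take $s>0$ so small that $\rho=(1+k/2q)\,\E e^{-s|Y|}>1$, and let $\eta_n=\exp[-s\max(\tau,-n)]$. Since $\eta_n(\tau-Y)\ge e^{-s|Y|}\eta_n(\tau)$, Eq.~(\ref{fixed}) gives $\int W\eta_n\ge\rho\int_{-\infty}^{\tau_0}W\eta_n$. Therefore
\begin{equation}
(\rho-1)\int_{-\infty}^{\tau_0}W\eta_n\,d\tau\le\int_{\tau_0}^\infty e^{-s\tau}d\tau .
\end{equation}
Letting $n\to\infty$, we see that $\tilde W(s)=\int We^{-s\tau}d\tau$ converges in a maximal strip $0<\Re s<\sigma$ with $\sigma>0$.

For real $s$ in the strip, (\ref{fixed}) gives $\tilde W(s)=\E e^{sY}\int g(W)e^{-s\tau}d\tau$. As $g(W)\ge W$, this forces $\E e^{sY}\le1$, that is, $\Psi(s)\le0$. By (\ref{mgf}) we then have, throughout the strip,
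\begin{equation}
[\Psi(s)+k]\,\tilde W(s)=\tilde N(s),\qquad N=kW-f(W),\qquad 0\le N\le CW^2 .
\label{laplace}
\end{equation}
Thus $-k<\Psi\le0$ on $(0,\sigma)$. In the present cases $\Psi(\infty)$ lies outside $[-k,0]$, so $\sigma$ is finite.

We next obtain a pointwise bound. Fix $s\in(0,\sigma)$. Split the law of $Y$ into nonnegative measures $K_1+K_2$, where $K_1$ has a bounded density of compact support and
\[
\theta=m\int\max(1,e^{sy})\,K_2(dy)<1 .
\]
This is possible because the atom, if present, contributes $(q+k)/(q+\alpha)<1$ to $\theta$. Convergence of $\tilde W(s)$ gives $\int W(\tau+y)K_1(dy)\le Ce^{s\tau}$. Hence $W(\tau)\le Ce^{s\tau}+m\int W(\tau+y)K_2(dy)$. Iterating $n$ times from $W\le1$ gives $W\le Ce^{s\tau}/(1-\theta)+\theta^n$, and so
\begin{equation}
W(\tau)\le C_s\,e^{s\tau}\qquad(0<s<\sigma).
\label{tail}
\end{equation}

It follows that $\tilde N$ is analytic for $0<\Re s<2\sigma$. The Laplace transform of a nonnegative function is singular at the real point of its abscissa of convergence \cite{widder}. By (\ref{laplace}), this requires $\Psi(\sigma)=-k$. The characteristic equation therefore has a root, $\sigma=s_1$, and $c\ge c_*$. This settles cases (1) and (3).

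\emph{Existence.} Let $c>c_*$. Then $\Psi<-k$ somewhere, and we can choose $s_2\in(s_1,2s_1)$ with $\Psi(s_2)<-k$. By (\ref{mgf}), $m\,\E e^{s_1Y}=1$ and $m\,\E e^{s_2Y}<1$. For $L\ge1$ put
\begin{equation}
W_+=\min(1,e^{s_1\tau}),\qquad W_-=\max(0,e^{s_1\tau}-Le^{s_2\tau}).
\end{equation}
Then $W_-\le W_+$ and $\K g(W_+)\le W_+$. Since $g(u)\ge mu-Cu^2$ and $W_-^2\le e^{s_2\tau}$, we also have
\[
\K g(W_-)\ge e^{s_1\tau}-(mL+C)\,\E e^{s_2Y}\,e^{s_2\tau},
\]
which gives $\K g(W_-)\ge W_-$ for large $L$. The iterates of $W_+$ under $\K g$ therefore decrease to a wave between $W_-$ and $W_+$.

Because $g$ increases and $g(u)/u$ decreases, the iteration preserves two properties: $W$ is nondecreasing, and $e^{-s_1\tau}W$ is nonincreasing. The limit is thus a positive front with $0\le W'\le s_1W$.

To reach $c_*$, take $c_n\downarrow c_*$ and normalize the fronts by $W_n(0)=1/2$. By Helly's theorem a subsequence converges to a monotone function, which satisfies the weak form of (\ref{wave}) at $c_*$. It is at most $1/2$ for $\tau<0$ and at least $1/2$ for $\tau>0$. Since $f(W)$ is integrable, it is a front. This argument applies for every $\alpha$. If $\alpha>k$, then $s_1(c_n)\le s_1(c_*)$, so the bound $0\le W'\le s_1W$ survives.

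\emph{Uniqueness.} Let $W_1$ and $W_2$ be fronts of the same speed, with corresponding $N_1$ and $N_2$. Translating $W_1$ multiplies the positive number $\tilde N_1(s_1)$ by an arbitrary positive factor, so we may assume $\tilde N_1(s_1)=\tilde N_2(s_1)$. Put $d=W_1-W_2$ and $n=N_1-N_2$. Since $ku-f(u)$ is strictly increasing on $[0,1]$, we have $nd>0$ wherever $d\ne0$. By (\ref{psi}),
\begin{equation}
\Re\Psi(s+i\omega)=\Psi(s)-\frac1{c^2}\int_0^\infty(1-\cos\omega r)\,e^{-sr}\chi(r)\,dr .
\label{repsi}
\end{equation}
For $0<s<s_1$, Plancherel's theorem and (\ref{laplace}) now give
\begin{equation}
\int nd\,e^{-2s\tau}d\tau\le\frac{\Psi(s)+k}{2\pi}\int|\tilde d(s+i\omega)|^2d\omega .
\label{plancherel}
\end{equation}

Let $j\in\{1,2\}$ be the multiplicity of the root $s_1$. In a small disk about $s_1$ we have $|\tilde d(\zeta)|\le C|\zeta-s_1|^{1-j}$, because $\tilde d=\tilde n/(\Psi+k)$ and $\tilde n(s_1)=0$. For any fixed $\omega_0>0$, the integral in (\ref{repsi}) has a positive lower bound on $|\omega|\ge\omega_0$, $s\le s_1$, by the Riemann--Lebesgue lemma. Hence $|\tilde d|\le C|\tilde n|$ there when $s$ is near $s_1$. Moreover, $\int|\tilde n(s+i\omega)|^2d\omega$ stays bounded as $s\uparrow s_1$, by (\ref{tail}).

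The integral on the right of (\ref{plancherel}) is therefore $O((s_1-s)^{1-j})$, while its prefactor is $O((s_1-s)^j)$. Letting $s\uparrow s_1$ gives $nd=0$, so $W_1=W_2$. This completes cases (2) and (6).

\subsection{$c=v$ with $\alpha\le k$}

A front has been constructed above, and it remains to describe all waves. The function $h$ in (\ref{sonic}) is strictly convex. It is negative on $(0,u_*)$ and increases from $0$ to $1$ on $[u_*,1]$; let $H$ be the inverse of this branch. The function $P*W$ is continuous, and $W=H(P*W)>u_*$ wherever $P*W>0$. By (\ref{H}), $P\ge b>0$ on some interval $(0,t_0)$.

Let $W\not\equiv0$, and let $\tau_*\ge-\infty$ be the left end of its support. If $W$ is positive on a subset of $(\tau-t_0,\tau)$ of positive measure, then $P*W(\tau)>0$. Proceeding in steps, we find that $W=H(P*W)$ is continuous and exceeds $u_*$ on all of $(\tau_*,\infty)$.

Suppose first that $\tau_*=-\infty$. We claim that $\mu=\inf W$ is positive. This is clear if $\alpha<k$, since then $u_*>0$. If $\alpha=k$, then $h(u)\le C_0u^2$. For any $\tau_1$, the function $I(\tau)=\int_{\tau_1}^\tau W$ is positive on $(\tau_1,\tau_1+t_0)$ and satisfies $I'=W\ge\sqrt{bI/C_0}$ there. Integration gives $W(\tau_1+t_0)\ge bt_0/2C_0$, which proves the claim. Now (\ref{sonic}) gives $h(\mu)\ge\mu$, so $f(\mu)\le0$ and $W\equiv1$.

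A nonconstant wave can therefore be translated so that $\tau_*=0$, and then $W(0^+)=H(0)=u_*$. Let $W_1$ and $W_2$ be two such waves, and let $\varepsilon>0$. For small $\tau>0$ we have $W_1(\tau+\varepsilon)>W_2(\tau)$. At a first point $\tau_1>0$ of equality we would have $P*W_1(\tau_1+\varepsilon)>P*W_2(\tau_1)$, which is impossible since $H$ is strictly increasing. The inequality thus holds for all $\tau>0$. Letting $\varepsilon\to0$ and exchanging the two waves gives $W_1=W_2$. This settles cases (4) and (5), and proves Theorem 1.

\section{Nonconvex memory}
\label{nonconvex}

Convexity entered as the positivity of a jump intensity. The next result shows that it is also required by the fronts themselves. It applies, for example, to Gaussian memory.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $\phi\in C^1[0,\infty)$ have a bounded integrable derivative, with $\phi(0)=v^2>0$ and $\phi(\infty)=0$. Suppose that $\phi$ is not convex. Let $f=kf_1$ with $f_1$ fixed and $f_1'(0)=1$. For every sufficiently large $k$ we have $c_*=v$, but there is an $\varepsilon>0$ such that no monotone front has speed in $[c_*,c_*+\varepsilon]$.}
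\medskip

Put $\psi=-\phi'$ and $B=\sup|\psi|$. Since $s\hat\phi=v^2-\hat\psi$,
\begin{equation}
c(s)^2-v^2=\frac{kv^2-s\hat\psi(s)}{s-k}.
\end{equation}
This is nonnegative when $kv^2\ge B$ and tends to zero as $s\to\infty$, so $c_*=v$. One integration by parts turns Eq.~(\ref{wave}) into
\begin{equation}
(c^2-v^2)\,W'+\psi*W'=c^2f(W).
\end{equation}

Suppose that monotone fronts exist for speeds $c_n\to v$. Translate them so that they cross $1/2$ at $\tau=0$. A Helly limit $W$ is monotone and satisfies
\begin{equation}
kv^2f_1(W)=\psi*dW\le B\quad\text{almost everywhere},
\label{limit}
\end{equation}
where the measure $dW$ has mass at most one. Fix $\delta\in(0,1/2)$ so small that $f_1$ decreases on $[1-\delta,1]$. For large $k$, (\ref{limit}) excludes values of $W$ in $[\delta,1-\delta]$. So $dW$ has an atom of mass at least $1-2\delta$ at zero, and $|\psi*dW-\psi|\le4\delta B$ for $\tau>0$.

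For $\tau>0$ the left side of (\ref{limit}) is nonincreasing. Hence $\psi(t_2)\le\psi(t_1)+8\delta B$ whenever $0<t_1<t_2$. Since $\phi$ is not convex, $\psi(t_2)>\psi(t_1)$ for some such pair, and a small enough $\delta$ gives a contradiction. This proves Theorem 2.

The existence proof in Section~\ref{nonlinear} did not use the last condition in (\ref{H}). Consequently, a $C^2$ memory function with the regularity and end values required in Theorem 2 has monotone fronts for all $k$ and all $c\ge c_*$ \emph{if and only if} it is convex.

\section{Stability}
\label{stability}

We now assume (\ref{H}) and that $\log\phi$ is convex. This covers the three examples of Section~\ref{nonlinear}, and every locally integrable positive superposition of decaying exponentials.

Let $u=U(x-ct)$ for $t<0$. We disturb the front to $u(x,0)=U(x)+w_0(x)$ and add a source $G(x,t)$ to Eq.~(\ref{memory}) for $t>0$. The source can also represent a disturbance of the past, which acts through the memory integral. The difference $w=u-U$ obeys
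\begin{equation}
w_t=\int_0^t\phi(t-t')\,w_{xx}(x,t')\,dt'+F,\qquad w(\cdot,0)=w_0,
\label{pert}
\end{equation}
with $F=f(U+w)-f(U)+G$. At time $t$, with $z=x-ct$, we use the norms
\begin{equation}
\|w\|_\lambda^2=\int e^{2\lambda z}w^2dx,\qquad
[w]^2=\|w\|_0^2+\|w_x\|_0^2+\|w\|_\lambda^2+\|w_x\|_\lambda^2 .
\end{equation}

\medskip
\noindent\textbf{Theorem 3.} \emph{Let $\phi$ satisfy (\ref{H}) and be log-convex. Consider one of the following fronts.}

\emph{(a) A front of case (2) or (6), including the slowest one in case (2). Take $\lambda=s_1/c$.}

\emph{(b) The shock of case (5), placed at $z=0$, with $\phi''$ bounded. Take $\lambda$ sufficiently large, and let $w_0$ and $G$ vanish for $z>0$.}

\emph{If $\epsilon=[w_0]+\int_0^\infty[G]\,dt$ is small enough, then the solution exists for all time and satisfies}
\begin{equation}
[u-U]\le C\epsilon,\qquad |u-U|\le C\epsilon\,U,\qquad \lim_{t\to\infty}\sup_x|u-U|=0 .
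\end{equation}
\emph{In particular, $u$ remains nonnegative.}
\medskip

We first treat (\ref{pert}) as a linear problem with $F$ given. We need one known fact \cite{CN}: if $\phi$ is positive, locally integrable, nonincreasing and log-convex, then $1/\hat\phi$ is a Bernstein function. This means that
\[
1/\hat\phi(s)=a_0+a_1s+\int_{(0,\infty)}(1-e^{-sr})\,\nu(dr),\qquad a_0,a_1,\nu\ge0 .
\]
For $S>0$ write $1/\hat\phi(S+i\omega)=a+ib$. The representation shows that $a\ge1/\hat\phi(S)$. Maximizing over real $\xi$, we obtain
\begin{equation}
\Re\big[(\lambda-i\xi)^2\hat\phi(S+i\omega)\big]
=\frac{a(\lambda^2-\xi^2)-2b\lambda\xi}{a^2+b^2}
\le\frac{\lambda^2}{a}\le\lambda^2\hat\phi(S).
\label{symbol}
\end{equation}

Let $y(t,\xi)$ and $F_1(t,\xi)$ be the spatial Fourier transforms of $e^{\lambda x-St}w$ and $e^{\lambda x-St}F$. For each $\xi$, Eq.~(\ref{pert}) is the scalar Volterra equation
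\begin{equation}
y_t+Sy=(\lambda-i\xi)^2\int_0^t\phi(t-t')e^{-S(t-t')}y(t')\,dt'+F_1 .
\end{equation}
Multiply by $\bar y$, take real parts and integrate over $(0,T)$. Apply Plancherel's theorem in time to $y$ restricted to $(0,T)$. By (\ref{symbol}),
\begin{equation}
\tfrac12|y(T)|^2+\big[S-\lambda^2\hat\phi(S)\big]\int_0^T|y|^2dt\le\tfrac12|y(0)|^2+\Re\int_0^TF_1\bar y\,dt .
\label{mode}
\end{equation}

For $F=0$, the solution of (\ref{pert}) is given by a Fourier multiplier that is entire in the wave number. By (\ref{mode}) and Gronwall's lemma, this multiplier is bounded in every horizontal strip, locally uniformly in time. It therefore defines a strongly continuous family of bounded operators, acting consistently in all the weighted spaces. Solutions of (\ref{pert}) are understood through Duhamel's formula for this family.

Taking $S=c\lambda$ in (\ref{mode}) and integrating over $\xi$ gives the energy inequality
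\begin{equation}
\tfrac12\|w(T)\|_\lambda^2+\Theta\int_0^T\|w\|_\lambda^2\,dt\le\tfrac12\|w_0\|_\lambda^2+\int_0^T\!\!\int e^{2\lambda z}Fw\,dx\,dt,
\qquad\Theta=-\Psi(c\lambda).
\label{energy}
\end{equation}
It also holds for $\lambda=0$ with $\Theta=0$, on letting $S\downarrow0$, and it applies to $w_x$ with source $F_x$. In case (a) we have $\Theta=k$, which exactly balances the growth at the leading edge.

To treat both cases together, let $Q=U$ in case (a). In case (b), let $Q=U$ for $z<0$ and $Q=u_*$ for $z\ge0$. In both cases $Q$ is Lipschitz, and for some $b_0>0$
\begin{equation}
|Q'|\le CQ,\qquad b_0\min(1,e^{-\lambda z})\le Q\le1 .
\label{Q}
\end{equation}
In case (a) this follows from $0\le W'\le s_1W$. In case (b) it follows from $Q\ge u_*$ and $W=H(P*W)$: the derivative of $P*W$ is at most $\sup P$, and $H$ is Lipschitz because $h'(u_*)>0$.

There are $\gamma,\delta>0$ such that, whenever $|p-Q(z)|\le\delta Q(z)$,
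\begin{equation}
f'(p)\le\Theta-\gamma Q,\qquad f'(p)\le-\gamma+CQe^{2\lambda z}.
\label{slopes}
\end{equation}
In case (a), the first inequality follows from $f''<0$. In case (b), $h'(u_*)>0$ means $f'(u_*)<\alpha$, while $\Theta\to\alpha$ as $\lambda\to\infty$. So any $\lambda$ with $\Theta>f'(u_*)$ will do. The second inequality holds far behind the front because $f'(1)<0$, and elsewhere because $Qe^{2\lambda z}$ is bounded below there.

We solve (\ref{pert}) with $F=f(Q+w)-f(Q)+G$. This nonlinearity is locally Lipschitz in the norm $[w]$. Picard iteration gives a unique solution, continuous in that norm, for as long as the norm stays bounded.

In case (b) we must check that replacing $U$ by $Q$ has changed nothing. At $c=v$ we have $\Theta\ge0$ for every $\lambda\ge0$, so (\ref{energy}) implies $\|w(T)\|_\lambda\le\|w_0\|_\lambda+\int_0^T\|F\|_\lambda dt$. If $w_0$ and $F$ vanish for $z>0$, the right side stays bounded as $\lambda\to\infty$, and so $w$ vanishes for $z>0$. All Picard iterates thus vanish there, and for them the two nonlinearities agree.

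By (\ref{Q}) and Sobolev's inequality,
\begin{equation}
|w|\le C[w]\min(1,e^{-\lambda z})\le C[w]\,Q .
\label{sobolev}
\end{equation}
Suppose that on $[0,T]$ the norm $[w]$ is so small that $|w|\le\delta Q$. Let $\mathcal M=\sup_{[0,T]}[w]$, and define the integrals over $\mathbb R\times(0,T)$
\[
D_0=\iint Qe^{2\lambda z}w^2,\quad D_1=\iint Qe^{2\lambda z}w_x^2,\quad D_2=\iint w^2,\quad D_3=\iint w_x^2 .
\]
We have
\[
F_x=f'(Q+w)\,w_x+\big[f'(Q+w)-f'(Q)\big]Q'+G_x,
\]
and the middle term is at most $CQ|w|$ in magnitude. Apply (\ref{energy}) to $w$ and $w_x$, with the weights $\lambda$ and $0$, and use (\ref{slopes}) and the mean value theorem. All terms involving $w_0$ or $G$ are bounded by $R=C\epsilon(\epsilon+\mathcal M)$, and we get
\begin{align}
\tfrac12\|w(T)\|_\lambda^2+\gamma D_0&\le R,\\
\tfrac12\|w_x(T)\|_\lambda^2+\gamma D_1&\le R+C\sqrt{D_0D_1},\\
\tfrac12\|w(T)\|_0^2+\gamma D_2&\le R+CD_0,\\
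\tfrac12\|w_x(T)\|_0^2+\gamma D_3&\le R+CD_1+C\sqrt{D_2D_3}.
\end{align}
Taken in order, these show that each left side is at most $CR$. The same holds at all earlier times, so $\mathcal M^2\le C\epsilon(\epsilon+\mathcal M)$ and $\mathcal M\le C\epsilon$, with $C$ independent of $T$. For small $\epsilon$, continuity shows that the smallness assumption never fails. The solution is therefore global, the first two assertions follow with (\ref{sobolev}), and $\int_0^\infty\|w\|_0^2\,dt<\infty$.

It remains to prove decay, which needs care when $\phi$ is not integrable. Write $\phi=\phi_1+\phi_2$ with $\phi_2=\min(\phi,\phi(1))$, so that $\phi_1$ and $\phi_2'$ are integrable. Since $w$ is bounded in $H^1$, the time convolution $\phi_1*w_{xx}$ is bounded in $H^{-1}$. So is the time derivative of $Z=\phi_2*w_{xx}$, which equals $\phi(1)w_{xx}+\phi_2'*w_{xx}$. Integrating (\ref{pert}) over $(t,t+1)$ shows that the averages of $Z$ over unit intervals are bounded. Hence $Z$ itself is bounded.

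Thus $w_t-G$ is bounded in $H^{-1}$, and $w$ is uniformly continuous in time with values in that space. Being square integrable in time, it tends to zero in $H^{-1}$. Interpolation with the $H^1$ bound gives $\sup_x|w|\to0$. This proves Theorem 3.

\section{Conclusions}
\label{conclusions}

The traveling wave problem that ABK and BCN studied for exponential memory has been solved here for all memory functions satisfying (\ref{H}). The minimum speed is given by Eq.~(\ref{cstar}), and each admissible speed carries a single monotone front. The transition to a shock, and the height of the shock, depend on the memory only through its initial decay rate. For a nonconvex memory with fast growth, the leading-edge calculation predicts speeds at which no monotone front exists. For log-convex memory the fronts are stable against small perturbations in the weighted norm. This includes the slowest front when $\alpha>k$ and, for perturbations behind it and bounded $\phi''$, the shock when $\alpha<k$.

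We have not proved stability in the borderline case (4), or for convex memory that is not log-convex. The selection of a front by localized initial data is also only partly addressed. Let $\phi$ be log-convex, let $u=0$ for $t<0$, and let $u(\cdot,0)\in H^1$ have compact support. As long as $u\ge0$ we have $uf(u)\le ku^2$. For any $c>c_*$, inequality (\ref{energy}) with $\lambda=s_1/c$ then gives $\|u(t)\|_\lambda\le\|u(0)\|_\lambda$, so a nonnegative solution cannot spread faster than $c_*$. Whether such solutions always remain nonnegative, and whether they approach the slowest front, is left open.

\end{document}
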